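# Optimal regularity of Boolean selfdecomposable laws and the exact Gaussian threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hasebe, Noba, Sakuma and Ueda proved that a Boolean selfdecomposable law has at most two atoms and no singular continuous part. We sharpen each part of their theorem to an optimal statement. We determine all possible singular parts, all possible zero sets of the density, the exact range of local Sobolev spaces containing every such density, and the sharp decay of mass at the origin. We also prove what their simulations suggested: $N(m,1)$ is Boolean selfdecomposable if and only if $|m|\le M$, where $3.0864<M<3.0865$.

## 1. Known and new results

For a probability measure $\mu$ on $\mathbb R$ and $z\in\mathbb C^+$, let $G(z)=\int(z-x)^{-1}\mu(dx)$ and $F=F_\mu=1/G$. The formula

$$F(z)=z-b+\int\Big(\frac1{t-z}-\frac t{1+t^2}\Big)\rho(dt)\tag{1}$$

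gives a bijection between probability measures and pairs $(b,\rho)$ with $b\in\mathbb R$, $\rho\ge0$ and $\int(1+t^2)^{-1}\rho(dt)<\infty$. Boolean convolution is defined by $F_{\mu\uplus\nu}(z)=F_\mu(z)+F_\nu(z)-z$. See [SW] for both facts.

The law $\mu$ is *Boolean selfdecomposable*, written $\mu\in L$, if for every $c\in(0,1)$ there is a law $\mu_c$ with $\mu=D_c\mu\uplus\mu_c$. Here $D_c$ is dilation by $c$. By [HNSU, Proposition 3.3], $\mu\in L$ if and only if

$$\rho=a\delta_0+|t|k(t)\,dt,\tag{2}$$

where $a\ge0$ and $k\ge0$ is nondecreasing on $(-\infty,0)$ and nonincreasing on $(0,\infty)$. The class $L$ is invariant under dilation and reflection.

Since $k$ vanishes at infinity, we may take the version

$$k(t)=\sigma((t,\infty))\quad(t>0),\qquad k(t)=\sigma((-\infty,t))\quad(t<0),\tag{3}$$

where $\sigma$ is a locally finite positive measure on $\mathbb R\setminus\{0\}$. If $k\not\equiv0$, then

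$$\Omega:=\{k>0\}=(\alpha,\beta)\setminus\{0\},\qquad -\infty\le\alpha\le0\le\beta\le\infty.$$

### Previous results

**Theorem A** ([HNSU, Theorem 3.9]). *Let $\mu\in L$ with $k\not\equiv0$. Then $\mu$ is absolutely continuous on $(\alpha,\beta)$. Its restriction to each of $(-\infty,\alpha]$ and $[\beta,\infty)$ is zero or a single atom. Moreover $\mu(\{0\})=0$.*

The same paper classifies the two-point laws in $L$. It proves that $N(0,1)\in L$ and that $N(m,1)\notin L$ when $|m|$ exceeds a constant $M_0$, defined as an infimum. On the basis of simulations, [HNSU, Remark 4.5] suggests that $M_0\approx3.09$ is the exact threshold and that the infimum is attained at a unique inflection point.

Particular families are studied in [HS] and [FUW]. To my knowledge, neither Theorem A nor the result on normal laws has been improved. For comparison, classical and free selfdecomposable laws are unimodal [Y, HT].

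### New results

Fix $u<0<v$. For $\xi\in(u,v)\setminus\{0\}$ and $x\in\{u,v\}$, put

$$n(\xi)=\frac{u\log(1-\xi/u)-v\log(1-\xi/v)}{v-u},\qquad j_x(\xi)=\frac{\xi}{x-\xi}+\log\Big(1-\frac\xi x\Big),$$

$$W_x(\xi)=\frac{n(\xi)}{n(\xi)+j_x(\xi)},\qquad W_x(0)=\frac{|x|}{v-u}.$$

**Theorem 1 (singular parts).** *The singular parts of laws in $L$ are exactly the following measures:*

1. *$0$, $\delta_0$, and $w\delta_x$ with $x\ne0$ and $0<w\le1$;*
2. *$w_u\delta_u+w_v\delta_v$, where $u<0<v$ and, for some $\xi\in(u,v)$,*
$$0<w_u\le W_u(\xi),\qquad 0<w_v\le W_v(\xi).$$

*If $w_u=W_u(\xi)$ and $w_v=W_v(\xi)$, exactly one law in $L$ has this singular part.*

For example, if $\mu(\{-1\})=1-\varepsilon$, the largest possible value of $\mu(\{1\})$ is

$$\exp\big(-(2\log2-1+o(1))/\varepsilon\big),\qquad\varepsilon\downarrow0.\tag{4}$$

A Borel set is *polar* if it has zero logarithmic capacity. Such sets have Hausdorff dimension zero. For $0<s<1$, the space $W^{s,q}(J)$ consists of those $f\in L^q(J)$ for which

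$$\iint_{J^2}\frac{|f(x)-f(y)|^q}{|x-y|^{1+sq}}\,dx\,dy<\infty.$$

**Theorem 2 (densities).** *Consider laws $\mu\in L$ with $k\not\equiv0$.*

**(a)** *The limit $p(x)=-\pi^{-1}\lim_{y\downarrow0}\operatorname{Im}G(x+iy)$ exists at every $x\in\Omega$. It is a locally bounded density of $\mu$ on $\Omega$, and every point of $\Omega$ is a Lebesgue point of $p$.*

**(b)** *The set $\{x\in\Omega:p(x)=0\}$ is a polar $G_\delta$ set. Conversely, for any prescribed $\alpha\le0\le\beta$ with $\alpha<\beta$, every polar $G_\delta$ subset of $\Omega$ arises in this way.*

**(c)** *Let $s>0$ and $1\le q<\infty$. Then $p\in W^{s,q}_{\rm loc}(\Omega)$ for all such $\mu$ if and only if*
$$sq<1,\qquad\text{or}\qquad sq=1\ \text{ and }\ q\ge2.$$

**(d)** *There is an absolutely continuous $\mu\in L$ such that every version of its density is discontinuous almost everywhere on $\mathbb R$.*

In particular, the density is always locally in $H^{1/2}$, even when $k$ has jumps and so is not.

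**Theorem 3 (the origin).** *Let $\mu\in L$ and $\kappa=k(0-)+k(0+)\in(0,\infty]$. Then*
$$\limsup_{r\downarrow0}\ \mu([-r,r])\log(1/r)\le1/\kappa .$$
*For every $\kappa$, some $\mu$ attains equality.*

For the last result, put
$$g(x)=\int_0^1\frac{e^{x^2t^2/2}}{1+t^2}\,dt.$$

**Theorem 4 (normal laws).** *The function $(1/g)''$ has exactly one positive zero $x_0$. Let $M=x_0+g(x_0)/g'(x_0)$. For $m\in\mathbb R$ and $v>0$,*
$$N(m,v)\in L\iff |m|\le M\sqrt v .$$
*Moreover, $2.02<x_0<2.03$ and $3.0864<M<3.0865$.*

The constant $M$ equals the $M_0$ of [HNSU], so the implication "$\Rightarrow$" is due to them. The converse, the uniqueness of $x_0$ and the rigorous bounds are new.

## 2. Proof of Theorem 1

We use the standard criterion for atoms. A point $x$ is an atom of $\mu$ if and only if $\int(t-x)^{-2}\rho(dt)<\infty$ and the right side of (1) vanishes at $z=x$. In that case

$$\frac1{\mu(\{x\})}=1+\int\frac{\rho(dt)}{(t-x)^2}.\tag{5}$$

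Indeed, $\mu(\{x\})=\lim_{y\downarrow0} iy/F(x+iy)$, and $\operatorname{Im}F(x+iy)/y$ increases to the right side $C$ of (5). When $C<\infty$, dominated convergence gives $F(x+iy)=F(x)+iy(C+o(1))$.

**At most one atom.** If $k\equiv0$, then $F(z)=z-b-a/z$. Thus $\mu$ is a point mass, or consists of two atoms at points of opposite sign. Together with Theorem A, this shows that $\delta_0$ is the only law in $L$ with an atom at $0$.

Point masses belong to $L$. So does the Cauchy law, whose singular part is zero. Given $x>0$ and $0<w<1$, take $a=0$ and $k(t)=ce^t\mathbf 1_{t<0}$. Choose $c>0$ so that the right side of (5) is $1/w$, and then choose $b$ so that $F(x)=0$. By Theorem A, the singular part is $w\delta_x$. Reflection handles $x<0$.

**Two atoms: a moment problem.** Suppose $\mu\in L$ has atoms at $u<v$, with masses $w_u,w_v$. By the above and Theorem A, $u<0<v$ and $\rho$ is carried by $(u,v)$. Put

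$$\nu(dt)=\frac{\rho(dt)}{(t-u)(v-t)},\qquad Y(t)=\frac{t-u}{v-t}.$$

By (1), $F(v)-F(u)=(v-u)(1-\nu(\mathbb R))$. Hence $\nu$ is a probability measure, and (5) reads

$$\int Y\,d\nu=A^*:=\frac1{w_v}-1,\qquad \int Y^{-1}d\nu=B^*:=\frac1{w_u}-1.\tag{6}$$

Conversely, suppose that a probability measure $\nu$ on $(u,v)$ satisfies (6), and that the corresponding $\rho$ has the form (2). Choose $b$ so that $F(v)=0$. Then $F(u)=0$ too, and we obtain a law in $L$ with singular part $w_u\delta_u+w_v\delta_v$.

Let
$$\lambda(dt)=\frac{|t|\,dt}{(t-u)(v-t)}\quad\text{on }(u,v).$$
Let $\nu_\xi$ be the normalized restriction of $\lambda$ to the interval between $0$ and $\xi$, with $\nu_0=\delta_0$. Partial fractions show that this interval has $\lambda$-mass $n(\xi)$, and that for $\xi\neq0$

$$A(\xi):=\int Y\,d\nu_\xi=\frac{j_v(\xi)}{n(\xi)},\qquad B(\xi):=\int Y^{-1}d\nu_\xi=\frac{j_u(\xi)}{n(\xi)}.$$

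Thus $W_v=1/(1+A)$ and $W_u=1/(1+B)$, and these identities also hold at $\xi=0$.

The function $Y$ increases strictly from $0$ to $\infty$, and $\lambda$ has infinite mass near both endpoints. So, as $\xi$ runs from $u$ to $v$, $A$ increases continuously and strictly from $0$ to $\infty$. Likewise $B$ decreases continuously and strictly from $\infty$ to $0$.

Fix the unique $\xi$ with $A(\xi)=A^*$. The condition in the theorem is then equivalent to $B^*\ge B(\xi)$.

**Necessity.** If $\xi=0$, Jensen's inequality gives $B^*\ge1/A^*=B(0)$, with equality only for $\nu=\delta_0$.

Otherwise we may assume $\xi>0$, by reflection. We use a sign-change argument of the kind in [KN]. On $(0,v)$ we have $\nu=k\lambda$ and $\nu_\xi=n(\xi)^{-1}\mathbf 1_{(0,\xi)}\lambda$. Since $k$ is nonincreasing there, some $r\in[0,\xi]$ has the property that $\nu-\nu_\xi$ is nonpositive on $(r,\xi)$ and nonnegative elsewhere. The function

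$$\phi=\frac{(Y-Y(r))(Y-Y(\xi))}{Y}=Y-Y(r)-Y(\xi)+\frac{Y(r)Y(\xi)}Y$$

has the same sign pattern. The measures $\nu$ and $\nu_\xi$ have equal mass and give $Y$ the same integral. Therefore

$$0\le\int\phi\,d(\nu-\nu_\xi)=Y(r)Y(\xi)\,(B^*-B(\xi)).$$

If equality holds, $\nu-\nu_\xi$ is carried by $\{r,\xi\}$, where it is nonnegative. Its total mass is zero, so $\nu=\nu_\xi$. This determines $\rho$, and $F(v)=0$ determines $b$. This proves the uniqueness statement.

**Sufficiency.** If $B^*=B(\xi)$, take $\nu=\nu_\xi$. Suppose $B^*>B(\xi)$. Since $A+B\to\infty$ at both endpoints, there are $\xi_1<\xi<\xi_2$ with
$$A(\xi_i)+B(\xi_i)=A^*+B^*,\qquad i=1,2.$$
As $A(\xi_1)<A^*<A(\xi_2)$, a convex combination $\nu$ of $\nu_{\xi_1}$ and $\nu_{\xi_2}$ satisfies (6). In both cases $\rho$ has the form (2). ∎

To obtain (4), take $u=-1$, $v=1$ and $W_u(\xi)=1-\varepsilon$. Then $\xi\uparrow1$ as $\varepsilon\downarrow0$. We have $n(\xi)=-\frac12\log(1-\xi^2)$ and
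$$\varepsilon\sim B(\xi)\sim\frac{\log2-\frac12}{n(\xi)},\qquad -\log W_v(\xi)\sim\log A(\xi)\sim2n(\xi).$$

## 3. Proof of Theorem 2

### 3.1. A local formula

Put $H(z)=F(z)/z$. By reflection, it suffices to work on the positive part of $\Omega$. Fix $0<c<d<\beta$ and a compact interval $J\subset(c,d)$.

Since $t/(t-z)=1+z/(t-z)$, formulas (1) and (2) show that $H(z)-\int_c^d k(t)(t-z)^{-1}dt$ extends analytically across $(c,d)$ and is real there. Integration by parts, with the principal logarithm, gives

$$\int_c^d\frac{k(t)}{t-z}\,dt=k(d)\log(z-d)-k(c)\log(z-c)+\int_{(c,d]}\log(z-t)\,\sigma(dt).$$

Consequently

$$H(z)=h(z)+\int_{(c,d]}\log(z-t)\,\sigma(dt),\tag{7}$$

where $h$ extends analytically across $(c,d)$, and $\operatorname{Im}h=\pi k(d)>0$ on that interval. The integral has nonnegative imaginary part. Hence there are $\delta,y_0>0$ such that

$$\operatorname{Im}H\ge\delta\quad\text{on }Q=\{x+iy:x\in J,\ 0<y<y_0\}.\tag{8}$$

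By monotone convergence, $\operatorname{Re}H(x+iy)$ tends, for every $x\in J$, to

$$R(x)=\operatorname{Re}h(x)+\int_{(c,d]}\log|x-t|\,\sigma(dt)\in[-\infty,\infty).\tag{9}$$

The function $R$ is upper semicontinuous. If $R(x)>-\infty$, then $\sigma(\{x\})=0$ and $\operatorname{Im}H(x+iy)\to\pi k(x)$. As $G=1/(zH)$, the limit defining $p$ exists and equals

$$p(x)=-\frac1{\pi x}\operatorname{Im}\frac1{R(x)+i\pi k(x)}=\frac{k(x)}{x\,(R(x)^2+\pi^2k(x)^2)},\tag{10}$$

with $p(x)=0$ when $R(x)=-\infty$. By Stieltjes inversion and Theorem A, $p$ is a density of $\mu$ on $\Omega$. It is bounded on $J$. Below we use that $w\mapsto1/w$ is bounded and Lipschitz on $\{|w|\ge\delta\}$.

### 3.2. Part (a)

Let $x$ be interior to $J$. If $R(x)=-\infty$, upper semicontinuity and (10) show that $p$ is continuous at $x$.

If $R(x)>-\infty$, then $k$ is continuous at $x$. By (10), it suffices to show that $x$ is a Lebesgue point of $R$. For $t\ne x$,

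$$\frac1{2r}\int_{x-r}^{x+r}\big|\log|x'-t|-\log|x-t|\big|\,dx'=\omega\Big(\frac r{|x-t|}\Big),$$

where $\omega(\theta)=\frac12\int_{-1}^1\big|\log|1+\theta w|\big|\,dw$. We have $\omega(0+)=0$ and $\omega(\theta)\le C+\log^+\theta$. Since $\log|x-t|$ is $\sigma$-integrable on $(c,d]$, dominated convergence as $r\downarrow0$ finishes the proof.

### 3.3. Part (b)

We use two classical facts; see [Ra, §3.5].

- The $-\infty$ set of a subharmonic function on $\mathbb C$, not identically $-\infty$, is a polar $G_\delta$ set.
- Conversely, every polar $G_\delta$ set is the $-\infty$ set of such a function (Deny's theorem [De]).

The first fact, with (9) and (10), proves the direct assertion.

For the converse, let $Z\subset\Omega$ be a polar $G_\delta$ set. Cover $\Omega$ by compact intervals $J_j$, each in the interior of a compact interval $J_j'\subset\Omega$, with $(J_j')$ locally finite in $\Omega$.

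Fix $j$ and an open disc containing $J_j'$. Deny's theorem and the Riesz decomposition give a finite, compactly supported measure $\tau_j$ on $\mathbb C$ with the following property: within the disc, $\int\log|x-w|\,\tau_j(dw)=-\infty$ exactly for $x\in Z\cap J_j$.

Sweep $\tau_j$ onto $\mathbb R$ by replacing each $\delta_w$, $w\notin\mathbb R$, with the Cauchy law
$$P_w(dt)=\frac{|\operatorname{Im}w|}{\pi|t-w|^2}\,dt.$$
For real $x$ we have $\int\log|x-t|\,P_w(dt)=\log|x-w|$. Also $\int\log(2+|t|)\,P_w(dt)$ is bounded for bounded $w$. By Fubini's theorem, the potential on $\mathbb R$ is therefore unchanged.

Restrict the swept measure to $J_j'$ and add Lebesgue measure on $J_j'$. The resulting finite measure $\sigma_j$ has potential $-\infty$ exactly on $Z\cap J_j$.

Put $\sigma=\sum_j\varepsilon_j\sigma_j$, with $\varepsilon_j>0$ so small that $\int(1+t^2)\,d\sigma<\infty$. Define $\mu$ by (1)–(3), with $a=b=0$. Then $\{k>0\}$ is the prescribed set $\Omega$. By local finiteness, $R=-\infty$ exactly on $Z$. So $Z$ is the zero set of $p$.

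### 3.4. Part (d)

Let $(t_j)$ enumerate the nonzero rationals, and take
$$\sigma=\sum_j2^{-j}(1+t_j^2)^{-1}\delta_{t_j},\qquad a=b=0.$$
Then $\Omega=\mathbb R\setminus\{0\}$, and $\mu$ is absolutely continuous by Theorem A.

At each $t_j$ we have $R=-\infty$, so $p$ vanishes and is continuous there. Hence the essential infimum of $p$ on every interval is zero. Any version of $p$ must therefore vanish at each of its continuity points. But $p>0$ almost everywhere by (b). This proves (d).

### 3.5. Part (c): regularity

**The case $sq<1$.** Let $l(x)=\log|x|+i\pi\mathbf 1_{x<0}$. For fixed $T$, scaling gives
$$\int_{-T}^T|l(x+\varepsilon)-l(x)|^q\,dx=O(\varepsilon\log(1/\varepsilon))\qquad(\varepsilon\downarrow0).$$
Thus $l\in W^{s,q}_{\rm loc}(\mathbb R)$. By (7) and Minkowski's inequality, $R+i\pi k\in W^{s,q}(J)$. By (10), $p\in W^{s,q}(J)$.

**The case $sq=1$, $q\ge2$.** We first show that $H$ is injective. For $0<\theta<1$, selfdecomposability gives
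$$\operatorname{Im}\big(F(z)-\theta F(z/\theta)\big)=\operatorname{Im}\big(F_{\mu_\theta}(z)-z\big)\ge0 .$$
Divide by $1-\theta$ and let $\theta\uparrow1$. We obtain $\operatorname{Im}\Phi\ge0$, where $\Phi=F-zF'$. This is the Boolean counterpart of the inequality in [HST, Theorem 2.7].

If $\operatorname{Im}\Phi$ vanished somewhere, $\Phi$ would be constant and $F$ would be affine, contradicting $k\not\equiv0$. So $\Theta(w)=H(-1/w)$ satisfies
$$\operatorname{Im}\Theta'(w)=-\operatorname{Im}\Phi(-1/w)<0\qquad(w\in\mathbb C^+).$$
Every difference quotient of $\Theta$ is an average of $\Theta'$ over a segment, and so is nonzero (the Noshiro–Warschawski argument). Thus $H$ is injective.

The function $V=1/H$ is therefore injective on $Q$, and $|V|\le1/\delta$ there by (8). The area formula gives
$$\iint_Q|V'|^2\,dx\,dy=\operatorname{area}V(Q)\le\pi/\delta^2 .$$
So $V$ lies in $W^{1,2}$ of this rectangle. By the trace theorem, its boundary values belong to $W^{1/2,2}(J)$. Hence so does $p(x)=-\operatorname{Im}V(x+i0)/(\pi x)$.

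Finally, $p$ is bounded on $J$, so $|p(x)-p(y)|^q\le C|p(x)-p(y)|^2$ for $q\ge2$. The denominator in the $W^{1/q,q}$ seminorm is $|x-y|^2$ for every $q$. Therefore $p\in W^{1/q,q}(J)$.

### 3.6. Part (c): counterexamples

If $sq>1$, or if $s=q=1$, then functions in $W^{s,q}_{\rm loc}$ have continuous versions. So (d) provides a counterexample.

It remains to treat $s=1/q$ with $1<q<2$. For $j\ge10$, put
$$t_j=1+\frac1j,\qquad r_j=\frac1{4j^2},\qquad m_j=j^{-2/q}.$$
The intervals $N_j=(t_j-r_j,t_j+r_j)$ are disjoint and lie in $J=[1,\frac32]$. Also $e^{-j}\le r_j/2$. Let $U_j$ be the uniform law on $[t_j,t_j+e^{-j}]$, and take
$$\sigma=\delta_3+\sum_{j\ge10}m_jU_j,\qquad a=b=0 .$$
Then $\Omega=(0,3)$.

*The function $R$ is bounded on $J$.* Uniformly in $x\in J$, the integral $\int\big|\log|x-t|\big|\,U_j(dt)$ is $O(j)$. It is $O(\log j)$ when $x\notin N_j$. Each $x$ lies in at most one $N_j$. Since $2/q>1$, both $\sup_j jm_j$ and $\sum_j m_j\log j$ are finite. Now apply (9).

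*The function $k$ is not in $W^{1/q,q}(J)$.* If $t_j-r_j<x<t_j$ and $t_j+e^{-j}<y<t_j+r_j$, then $k(x)-k(y)=m_j$. Integrating over these disjoint rectangles gives
$$\iint_{J^2}\frac{|k(x)-k(y)|^q}{|x-y|^2}\,dx\,dy\ge\sum_j m_j^q\log\frac{r_j+e^{-j}}{2e^{-j}}=\sum_j\frac{j-O(\log j)}{j^2}=\infty .$$

Suppose that $p\in W^{1/q,q}_{\rm loc}(\Omega)$. Choose $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $J$. The Hilbert transform is bounded on $L^q$ (M. Riesz) and commutes with translations, so it preserves $W^{1/q,q}(\mathbb R)$. Thus the Cauchy transform of $\chi p$ has boundary values in that space. The Cauchy transform of $(1-\chi)\mu$ is analytic near $J$. Hence $G(\cdot+i0)\in W^{1/q,q}(J)$.

As $R$ and $k$ are bounded on $J$, $|G(\cdot+i0)|$ is bounded below there. It follows that
$$R(x)+i\pi k(x)=\frac1{xG(x+i0)}\in W^{1/q,q}(J).$$
This contradicts $k\notin W^{1/q,q}(J)$, and completes the proof of Theorem 2. ∎

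## 4. Proof of Theorem 3

Fix $T>0$ and a small $\varepsilon>0$, and put $y=Tr$. Then
$$\frac{\mu([-r,r])}{1+T^{-2}}\le\int\frac{y^2}{x^2+y^2}\,\mu(dx)\le y|G(iy)|\le\frac y{\operatorname{Im}F(iy)}.$$
On the other hand,
$$\frac{\operatorname{Im}F(iy)}y\ge\int_{-\varepsilon}^{\varepsilon}\frac{|t|k(t)}{t^2+y^2}\,dt\ge\big(k(-\varepsilon)+k(\varepsilon)\big)\log\frac\varepsilon y.$$
Let $r\downarrow0$, then $\varepsilon\downarrow0$ and $T\to\infty$. This proves the inequality, and equality is automatic when $\kappa=\infty$.

For $\kappa<\infty$, take $F(z)=z+\kappa z\int_0^1(t-z)^{-1}dt$, which has $k=\kappa\mathbf 1_{(0,1)}$. Then $R(x)=1+\kappa\log((1-x)/x)$. By (10), $p(x)\sim1/(\kappa x\log^2x)$ as $x\downarrow0$. By Theorem A, $\mu([-r,0])=0$ for small $r$. Hence $\mu([-r,r])\sim1/(\kappa\log(1/r))$. ∎

This density is not in $L^q$ near $0$ for any $q>1$. So the restriction to compact subsets of $\Omega$ in Theorem 2(c) cannot be dropped.

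## 5. Proof of Theorem 4

By dilation, assume $v=1$. Let $E(x)=\int_0^xe^{t^2/2}dt$. We have

$$e^{x^2/2}g(x)=\frac\pi4+\frac12E(x)^2,\tag{11}$$

because both sides equal $\pi/4$ at $0$ and have derivative $EE'$. This is a form of a classical identity used to evaluate the Gaussian integral.

By [HNSU, Proposition 4.2], the Cauchy transform of $N(0,1)$ is $e^{-z^2/2}\big(E(z)-i\sqrt{\pi/2}\big)$, and the measure $\rho$ is absolutely continuous. By (11), its density is $1/(2\sqrt{2\pi}\,g(t))$. Translating $\mu$ translates $\rho$. So for $N(m,1)$ we have
$$k(t)=\frac1{2\sqrt{2\pi}\,|t|\,g(t-m)}.$$

### The threshold

By (2), $N(m,1)\in L$ if and only if $t\,g(t-m)$ is nondecreasing on $\mathbb R$. Equivalently,
$$g(x)+(x+m)g'(x)\ge0\quad\text{for all }x\in\mathbb R.$$
By its definition, $g$ is positive and even, and $g'>0$ on $(0,\infty)$. Using both $x$ and $-x$, we get

$$N(m,1)\in L\iff |m|\le\inf_{x>0}P(x),\qquad P(x):=x+\frac{g(x)}{g'(x)}.\tag{12}$$

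Set $D=2g'^2-gg''$. Then $P'=D/g'^2$ and $(1/g)''=D/g^3$.

### Uniqueness of the zero

Differentiating (11) gives $g'+xg=E$, and then $g''=e^{x^2/2}-g-xg'$. Using (11) once more,
$$2gg''-g'^2=(x^2-2)g^2+\frac\pi2 .$$
Therefore

$$2D=(g^2)''-2(x^2-2)g^2-\pi .\tag{13}$$

Let $y=x^2/2$ and $c_n=\int_0^1t^{2n}(1+t^2)^{-1}dt$, so that
$$c_0=\frac\pi4,\qquad c_{n+1}=\frac1{2n+1}-c_n .$$
Then $g=\sum c_ny^n/n!$ and $g^2=\sum S_ny^n/n!$, where
$$S_n=\sum_{i=0}^n\binom ni c_ic_{n-i}=\int_0^1\!\!\int_0^1\frac{(t^2+w^2)^n}{(1+t^2)(1+w^2)}\,dt\,dw .$$
By (13), $2D=\sum d_ny^n/n!$, with
$$d_0=S_1+4S_0-\pi,\qquad d_n=(2n+1)S_{n+1}+4S_n-4nS_{n-1}\quad(n\ge1).$$

The recursion for $c_n$ gives the following values. The errors are below $10^{-4}$ for $S_n$ and below $10^{-2}$ for $d_n$.

| $n$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|---|
| $S_n$ | 0.6169 | 0.3371 | 0.2786 | 0.2805 | 0.3208 | 0.4029 | 0.5440 | 0.7775 |
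| $d_n$ | −0.337 | −0.283 | −0.180 | 0.025 | 0.421 | 1.179 | 2.613 | |

By the Cauchy–Schwarz inequality, $S_{n+1}/S_n$ is nondecreasing in $n$. Since $S_7/S_6>1.42>\sqrt2$, we have $S_{n+1}>2S_{n-1}$ for all $n\ge7$. Hence $d_n>0$ for all $n\ge7$.

Thus $d_n<0$ for $n\le2$ and $d_n>0$ for $n\ge3$. It follows that $D(x)/x^4$ increases strictly from $-\infty$ to $+\infty$ on $(0,\infty)$. So $D$ has a unique positive zero $x_0$, and $P$ attains its minimum there. With (12), this proves the equivalence, with $M=P(x_0)$.

### The numerical bounds

We use the series
$$g=\sum_{n\ge0} c_n\frac{y^n}{n!},\qquad g'=x\sum_{n\ge0} c_{n+1}\frac{y^n}{n!},\qquad g''=\sum_{n\ge0}(2n+1)c_{n+1}\frac{y^n}{n!}.$$
Since $0<c_n\le1/(2n+1)$, truncation after $n=16$ causes an error below $10^{-8}$ for $0<x\le2.03$. To within $10^{-6}$, the values are:

| $x$ | $g$ | $g'$ | $g''$ |
|---|---|---|---|
| 2.02 | 1.649878 | 1.546940 | 2.917450 |
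| 2.03 | 1.665495 | 1.576445 | 2.983823 |

These give $-0.0275<D(2.02)<0$ and $D(2.03)>0.0007$, so $2.02<x_0<2.03$. They also give
$$P(2.02)>3.08654,\qquad M\le P(2.03)<3.0865.$$

On $[2.02,x_0]$, the function $|D(x)|/x^4$ decreases and $g'$ increases. Hence, on this interval,
$$|P'|\le\frac{0.0275}{1.5469^2}\Big(\frac{2.03}{2.02}\Big)^4<0.012 .$$
Therefore $M>3.08654-0.01\cdot0.012>3.0864$. ∎
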